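\documentclass[a4paper,oneside,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\let\le=\leqslant
\let\ge=\geqslant
\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\form}[1]{\mathfrak{#1}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Lat}{Lat}
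\DeclareMathOperator{\dist}{dist}
\newcommand{\clspan}{\mathop{\overline{\mathrm{span}}}}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\newcommand{\scalar}[2]{(#1\mid #2)}

\title[The converse of Longstaff's reflexivity theorem]{The converse of Longstaff's reflexivity\\ theorem for subspace lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Subspace lattices, reflexivity, complete distributivity, form methods}
\subjclass[2020]{Primary: 47A15; Secondary: 47L35, 47A07, 06D10}

\begin{document}

\begin{abstract}
Longstaff proved in 1975 that a completely distributive lattice of closed subspaces of a Hilbert space is reflexive. The hypothesis involves only the order, so every isomorphic subspace lattice is reflexive too. In 1988 he obtained the converse for lattices that can be realised in finite dimensions.

We prove the converse without any restriction on the lattice or on the Hilbert space: every subspace lattice that is not completely distributive has a non-reflexive realisation. This realisation is a limit of ampliations, renormed by sesquilinear forms whose domain is mapped non-injectively onto the given space. The construction also yields a strongly closed Boolean algebra of subspaces, isomorphic to the Lebesgue measure algebra, that is left invariant only by the scalar operators.
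\end{abstract}
\maketitle

\section{Introduction}

Halmos~\cite{Hal70,Hal71} studied order-theoretic conditions that force a lattice of closed subspaces of a Hilbert space to be reflexive, that is, to be the lattice of all invariant subspaces of some set of bounded operators. He showed that being an atomic Boolean algebra is such a condition, and Longstaff~\cite{Lon75} showed that complete distributivity suffices. In the opposite direction, Conway~\cite{Con73} found a non-reflexive complete Boolean algebra, and Longstaff and Rosenthal~\cite{LR79} found a non-reflexive pentagon. Longstaff~\cite{Lon88a,Lon88b} then took up the converse of his theorem. If all subspace lattices isomorphic to a given one are reflexive, must it be completely distributive? He proved that this is so if the lattice can be realised on a finite-dimensional space. As far as we know, the general case has remained open.

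In this paper we answer the question affirmatively for all subspace lattices on all Hilbert spaces (Theorem~\ref{thm:main}). Thus complete distributivity is the weakest order-theoretic condition that guarantees reflexivity. The non-reflexive copy that we construct is homeomorphic to the given lattice in the strong operator topology, and it is strongly closed if the given lattice is.

Our tool comes from the form method of Arendt and ter~Elst~\cite{AtE12} and of ter~Elst, Sauter and Vogt~\cite{tESV15}. There the form domain $V$ is linked to the Hilbert space $H$ by a map $j\colon V\to H$ that need not be injective. In~\cite{tESV15} additional coordinates in $\ker j$ serve to prescribe the associated operator and to impose linear constraints on its domain; see Example~8.1 and the last example of Section~4 in that paper. We let such coordinates impose constraints on the operators that leave a lattice invariant. The constraints can be made as stiff as we like while the operator associated with the form stays small. As a result, all closed subspaces of $H$ are moved by a uniformly small amount.

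Section~\ref{sec:background} contains the terminology and Longstaff's two theorems. In Section~\ref{sec:standard} we show that rapidly convergent sequences of renormed ampliations have lattice embeddings as limits. In Section~\ref{sec:criterion} we derive a criterion for complete distributivity from the weak topology. The forms are constructed in Section~\ref{sec:forms}, and the main theorem is proved in Section~\ref{sec:main}. In Section~\ref{sec:complemented} we obtain transitive realisations of complemented lattices without atoms.

\section{Background on reflexive lattices}\label{sec:background}

Throughout, $H$ is a nonzero complex Hilbert space, not necessarily separable. Inner products are linear in the first argument, and $\cB(H,K)$ is the space of bounded operators from $H$ to $K$. We write $\cC(H)$ for the complete lattice of closed subspaces of $H$, in which $\bigwedge$ is the intersection and $\bigvee$ is the closed linear span. We identify $N\in\cC(H)$ with its orthogonal projection $P_N$ and give $\cC(H)$ the strong operator topology. On the set of orthogonal projections this topology agrees with the weak operator topology.

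A \textbf{subspace lattice} on $H$ is a set $\cL\subset\cC(H)$ that contains $\{0\}$ and $H$ and is closed under arbitrary meets and joins. A \textbf{realisation} of $\cL$ is a subspace lattice, on any Hilbert space, that is order isomorphic to $\cL$. For $\cL\subset\cC(H)$ and $\cA\subset\cB(H)$ put
\begin{align*}
 \Alg\cL&=\{T\in\cB(H): TN\subset N\text{ for all }N\in\cL\},\\
 \Lat\cA&=\{N\in\cC(H): TN\subset N\text{ for all }T\in\cA\}.
\end{align*}
Then $\cL$ is called \textbf{reflexive} if $\Lat\Alg\cL=\cL$, and \textbf{transitive} if $\Alg\cL=\CC I$. By taking adjoints one sees that $\cL$ is reflexive if and only if $\cL^\perp\coloneqq\{N^\perp:N\in\cL\}$ is reflexive.

A subspace lattice $\cL$ is \textbf{completely distributive} if
\begin{equation}\label{eq:cd}
 \bigwedge_{i}\bigvee\cF_i=\bigvee_{f\in\prod_i\cF_i}\ \bigwedge_{i}f(i)
\end{equation}
for every family $(\cF_i)$ of nonempty subsets of $\cL$. This law is equivalent to its dual~\cite{Ran52}, and it passes from $\cL$ to each of its realisations.

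\begin{theorem}[Longstaff~\cite{Lon75}]\label{thm:longstaff}
Every completely distributive subspace lattice is reflexive.
\end{theorem}

The proof uses the rank-one operators in $\Alg\cL$. Its lattice-theoretic content was analysed further in~\cite{LNP98}. The following partial converse is the earlier result closest to ours.

\begin{theorem}[Longstaff~\cite{Lon88a,Lon88b}]\label{thm:findim}
Suppose the subspace lattice $\cL$ has a realisation on a finite-dimensional space. If every realisation of $\cL$ is reflexive, then $\cL$ is completely distributive.
\end{theorem}

A lattice as in Theorem~\ref{thm:findim} is modular and has finite length. In particular, the theorem does not apply to any infinite distributive lattice, nor to any lattice that contains a pentagon. We shall not use it in what follows.

\section{Basic properties of standard maps}\label{sec:standard}

In this section $K$ is a second Hilbert space. For a map $\psi\colon\cC(H)\to\cC(K)$ we define the dual map by $\psi^\perp(N)=\psi(N^\perp)^\perp$.

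\begin{definition}
A map $\psi\colon\cC(H)\to\cC(K)$ is a \textbf{closed embedding} if $\psi(\{0\})=\{0\}$, $\psi(H)=K$, it preserves arbitrary meets and joins, and it is a homeomorphism onto a closed subset of $\cC(K)$.

Let $\kappa\ge1$. We call $\psi$ \textbf{standard with constant $\kappa$} if there exist $m\in\NN$ and a bijection $S\in\cB(H^m,K)$ such that $\norm{S}\le\kappa$, $\norm{S^{-1}}\le1$ and $\psi(N)=S(N^m)$ for all $N\in\cC(H)$.
\end{definition}

Standard maps are injective and preserve arbitrary meets and joins. A composition of standard maps is standard. If $\psi$ is standard with constant $\kappa$, then so is $\psi^\perp$, with $\kappa(S^*)^{-1}$ in place of $S$.

\begin{lemma}\label{lem:continuous}
Every standard map is continuous.
\end{lemma}
\begin{proof}
Put $P=P_{N^m}$. Then $PS^*SP+I-P\ge I$ and
\[
 P_{\psi(N)}=SP\,(PS^*SP+I-P)^{-1}PS^*.
\]
Multiplication is strongly continuous on bounded sets, and inversion is strongly continuous on sets of operators with uniformly bounded inverses.
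\end{proof}

In general neither joins nor meets survive a passage to the limit in $\cC(K)$. For standard maps they do survive if the convergence is fast in comparison with the constants. Later we arrange this by choosing each error after the preceding constant is known, as in the approximation by conjugation method of Anosov and Katok~\cite{AK70}.

\begin{proposition}\label{prop:limit}
Let $K_0\subset K_1\subset\ldots$ be closed subspaces of $K$ with dense union. For each $n$ let $\psi_n\colon\cC(H)\to\cC(K_n)$ be standard with constant $\kappa_n$, and let $Q_n(N)$ be the orthogonal projection of $K$ onto $\psi_n(N)$. Suppose there are $t_n>0$ such that $\lim\kappa_nt_n=0$ and
\[
 \norm{Q_k(N)\xi-Q_n(N)\xi}\le t_n\norm{\xi}
\]
for all $k\ge n$, $\xi\in K_n$ and $N\in\cC(H)$. Then $\Psi(N)\coloneqq\lim\psi_n(N)$ exists in $\cC(K)$ for all $N\in\cC(H)$, and $\Psi$ is a closed embedding. Moreover, $Q(N)\coloneqq P_{\Psi(N)}$ satisfies
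\begin{equation}\label{eq:close}
 \norm{Q(N)\xi-Q_n(N)\xi}\le t_n\norm{\xi}
\end{equation}
for all $n$, $\xi\in K_n$ and $N\in\cC(H)$.
\end{proposition}
\begin{proof}
Note that $t_n\to0$. So for each $\xi\in\bigcup_nK_n$, and by density for each $\xi\in K$, the sequence $(Q_k(N)\xi)_k$ converges uniformly in $N$. A strong limit of orthogonal projections is an orthogonal projection. Hence $\Psi$ is well-defined and satisfies~\eqref{eq:close}. It is order preserving, $\Psi(\{0\})=\{0\}$ and $\Psi(H)=K$. It is continuous by Lemma~\ref{lem:continuous} and the uniformity of the convergence. Let $S_n$ be an operator that implements $\psi_n$.

\smallskip
\emph{Joins.} First let $F$ be the span of linearly independent vectors $u_1,\ldots,u_r\in H$. Let $\gamma$ be the largest norm of the corresponding coordinate projections $F\to\CC u_p$. Let $\xi\in\Psi(F)$. We apply these projections to the entries of $S_n^{-1}Q_n(F)\xi$ and obtain
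\[
 Q_n(F)\xi=\xi_1+\dots+\xi_r\quad\text{with}\quad \xi_p\in\psi_n(\CC u_p)\text{ and }\norm{\xi_p}\le\gamma\kappa_n\norm{\xi}.
\]
By~\eqref{eq:close} the distance from $Q_n(F)\xi$ to $\bigvee_p\Psi(\CC u_p)$ is at most $r\gamma\kappa_nt_n\norm{\xi}$. Letting $n\to\infty$ gives $\Psi(F)\subset\bigvee_p\Psi(\CC u_p)$.

Now let $N=\bigvee_iN_i$ be an arbitrary join. The subspaces $F$ spanned by finitely many vectors of $\bigcup_iN_i$ form an increasing net with limit $N$. Each of them satisfies $\Psi(F)\subset\bigvee_i\Psi(N_i)$. So $\Psi(N)\subset\bigvee_i\Psi(N_i)$ by continuity. The reverse inclusion holds because $\Psi$ is order preserving.

\smallskip
\emph{Meets.} The maps $\psi_n^\perp\colon\cC(H)\to\cC(K_n)$ satisfy the same hypotheses, since the projection onto $\psi_k^\perp(N)$ maps $\xi\in K_n$ to $\xi-Q_k(N^\perp)\xi$ for $k\ge n$. Their limit is $\Psi^\perp$. Therefore $\Psi^\perp$ preserves joins, which means that $\Psi$ preserves meets.

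\smallskip
\emph{Injectivity.} As $\Psi$ preserves joins, it suffices to consider $N\subsetneq N'$. Choose $n$ with $t_n<\frac12$ and a unit vector $\xi\in\psi_n(N')\ominus\psi_n(N)$. Then
\[
 \norm{Q(N)\xi}\le t_n<1-t_n\le\norm{Q(N')\xi},
\]
whence $\Psi(N)\ne\Psi(N')$.

\smallskip
\emph{Closedness.} Let $(N_a)$ be a net such that $Q(N_a)$ converges strongly to a projection $Q$. It remains to show that $(N_a)$ converges. Let $R$ be a cluster point of $(P_{N_a})$ in the weak operator topology, and pass to a subnet that converges to $R$. Define $\iota_n\colon H\to K_n$ by $\iota_nu=S_n(u,0,\ldots,0)$. Then $\norm{\iota_n}\le\kappa_n$, and for all $N\in\cC(H)$ and $u\in H$ we have
\[
 \iota_nN\subset\psi_n(N)\quad\text{and}\quad\dist(u,N)\le\dist(\iota_nu,\psi_n(N)).
\]
Let $\norm{u}\le1$. By~\eqref{eq:close} we have $\norm{(I-Q(N_a))\iota_nP_{N_a}u}\le\kappa_nt_n$. The vectors on the left converge weakly to $(I-Q)\iota_nRu$, so this vector obeys the same bound. Using~\eqref{eq:close} once more, we obtain
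\[
 \limsup_a\dist(Ru,N_a)\le\limsup_a\norm{(I-Q_n(N_a))\iota_nRu}\le2\kappa_nt_n.
\]
Since $n$ is arbitrary, $P_{N_a}Ru\to Ru$. Thus $R^2=R=R^*$, that is, $R=P_N$ for some $N\in\cC(H)$. So the subnet converges to $N$, and $Q=Q(N)$ by continuity. By injectivity $N$ does not depend on the cluster point. The unit ball of $\cB(H)$ is compact in the weak operator topology, so the original net converges to $N$.
\end{proof}

\section{A criterion for complete distributivity}\label{sec:criterion}

Let $\cL$ be a subspace lattice on $H$. We denote by $\BB_H$ the closed unit ball of $H$ with the weak topology. This is a compact Hausdorff space. For $U\subset\BB_H$ put
\[
 \cL[U]=\bigvee\{N\in\cL:N\cap U=\emptyset\}.
\]
Observe that $\cL[U]$ increases when $U$ decreases.

\begin{definition}
Let $x\in H$. The \textbf{shadow} of $x$ with respect to $\cL$ is the set
\[
 \Sigma_\cL(x)=\{u\in\BB_H: x\notin\cL[U]\text{ for every neighbourhood $U$ of $u$ in $\BB_H$}\}.
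\]
\end{definition}

The definition is modelled on the description of rank-one operators in~\cite{Lon75}. For $u\ne0$ the operator $\scalar{\cdot}{w}u$ belongs to $\Alg\cL$ if and only if $w\perp\cL[\{u\}]$. Hence a rank-one operator in $\Alg\cL$ maps $x$ to $u$ if and only if $x\notin\cL[\{u\}]$. We have replaced the point $u$ by its neighbourhoods in order to make compactness available. Clearly $\Sigma_\cL(\lambda x)\subset\Sigma_\cL(x)$ for all $\lambda\in\CC$.

\begin{lemma}\label{lem:shadow}
The following statements hold.
\begin{enumerate}[\upshape (a)]
\item If $N_1,\ldots,N_r\in\cL$ and $x\in N_1\vee\dots\vee N_r$, then $\Sigma_\cL(x)\subset N_1\cup\dots\cup N_r$.
\item Let $\psi\colon\cC(H)\to\cC(K)$ be standard. Let $X,Y\in\cC(H)$ be such that $\Sigma_\cL(x)\subset Y$ for all $x\in X$. Then $\Sigma_{\psi(\cL)}(\xi)\subset\psi(Y)$ for all $\xi\in\psi(X)$.
\end{enumerate}
\end{lemma}
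\begin{proof}
(a) The set $U=\BB_H\setminus(N_1\cup\dots\cup N_r)$ is open in $\BB_H$, and $x\in\cL[U]$.

(b) Let $\pi_1,\ldots,\pi_m\colon K\to H$ be the coordinates of $S^{-1}$. They are contractions, and $\psi(N)=\bigcap_k\pi_k^{-1}[N]$. Let $\xi\in\psi(X)$ and $v\in\BB_K\setminus\psi(Y)$. Choose $k$ with $\pi_kv\notin Y$. Then $\pi_kv\notin\Sigma_\cL(\pi_l\xi)$ for all $l$. So there is a neighbourhood $U$ of $\pi_kv$ in $\BB_H$ such that $\pi_l\xi\in\cL[U]$ for all $l$. The set $U'=\BB_K\cap\pi_k^{-1}[U]$ is a neighbourhood of $v$ in $\BB_K$, and $N\cap U=\emptyset$ implies $\psi(N)\cap U'=\emptyset$. Since $\psi$ preserves joins, $\xi\in\psi(\cL[U])\subset\psi(\cL)[U']$. Hence $v\notin\Sigma_{\psi(\cL)}(\xi)$.
\end{proof}

In the next proof we split~\eqref{eq:cd} into a law for directed sets and a law for finite sets. This device is familiar from the theory of continuous lattices, see~\cite[Chapter~I]{GHK03}.

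\begin{proposition}\label{prop:criterion}
Suppose that $x\in\clspan\Sigma_\cL(x)$ and $x\in\clspan\Sigma_{\cL^\perp}(x)$ for all $x\in H$. Then $\cL$ is completely distributive.
\end{proposition}
\begin{proof}
Let $(\cF_i)$ be a family of nonempty subsets of $\cL$, and let $\cD_i$ be the set of joins of nonempty finite subsets of $\cF_i$. Put
\[
 E_1=\bigwedge_i\bigvee\cF_i,\qquad
 E_2=\bigvee_{g\in\prod_i\cD_i}\ \bigwedge_ig(i),\qquad
 E_3=\bigvee_{f\in\prod_i\cF_i}\ \bigwedge_if(i).
\]
Obviously $E_3\subset E_1$. We prove that $E_1\subset E_2\subset E_3$.

Let $x\in E_2^\perp$. Then $x\in\bigvee_ig(i)^\perp$ for all $g\in\prod_i\cD_i$. Let $u\in\BB_H\setminus E_1^\perp$, and choose a compact neighbourhood $U$ of $u$ in $\BB_H$ that is disjoint from $E_1^\perp$. For fixed $i$ the compact sets $N^\perp\cap U$ with $N\in\cD_i$ are directed downwards. Their intersection is empty because $(\bigvee\cF_i)^\perp\subset E_1^\perp$. So there is a $g(i)\in\cD_i$ with $g(i)^\perp\cap U=\emptyset$. It follows that $x\in\cL^\perp[U]$, and thus $u\notin\Sigma_{\cL^\perp}(x)$. We have shown that $\Sigma_{\cL^\perp}(x)\subset E_1^\perp$. By assumption $x\in E_1^\perp$. Hence $E_1\subset E_2$.

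Next let $g\in\prod_i\cD_i$ and $x\in\bigwedge_ig(i)$. Let $u\in\Sigma_\cL(x)$. By Lemma~\ref{lem:shadow}\,(a) there is for each $i$ an $f(i)\in\cF_i$ with $u\in f(i)$. So $u\in E_3$. By assumption $x\in E_3$. Hence $E_2\subset E_3$.
\end{proof}

One of the two conditions in Proposition~\ref{prop:criterion} is not enough, as the next example shows.

\begin{example}
Let $H=H^1(0,1)$. For $t\in[0,1]$ let $k_t$ be the normalised reproducing kernel at $t$. It depends continuously on $t$. For closed $F\subset[0,1]$ put $N_F=\clspan\{k_t:t\in F\}$. By truncation, a function in $H$ that vanishes on $F$ is a limit of functions that vanish near $F$. So $x\in N_F$ if and only if the functional $\scalar{\cdot}{x}$ is supported in $F$. It follows that the spaces $N_F$ form a subspace lattice $\cL$ that is isomorphic to the lattice of closed subsets of $[0,1]$.

Let $t$ be in the support of $\scalar{\cdot}{x}$ and let $U$ be a neighbourhood of $k_t$ in $\BB_H$. Then $k_s\in U$ for all $s$ in an open neighbourhood $O$ of $t$. Hence $\cL[U]\subset N_{[0,1]\setminus O}$, and the latter space does not contain $x$. Thus $k_t\in\Sigma_\cL(x)$. Consequently $x\in\clspan\Sigma_\cL(x)$ for all $x\in H$. But $\cL$ is not completely distributive, since $N_{\{0\}}\subset\bigvee_nN_{\{1/n\}}$ while $N_{\{0\}}\cap N_{\{1/n\}}=\{0\}$ for all $n\in\NN$.
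\end{example}

\section{Renorming by a non-embedded form}\label{sec:forms}

Let $m\in\NN$ and $V=H^m$, and let $j\colon V\to H$ be the projection onto the first coordinate. Let $\form a$ be a continuous, symmetric, positive sesquilinear form on $V$. We assume that
\[
 \form b(v,w)=\form a(v,w)+\scalar{j(v)}{j(w)}_H
\]
defines an equivalent inner product on $V$, and we write $H'$ for the Hilbert space $(V,\form b)$. Then $\theta(N)=N^m$ defines a standard map $\theta\colon\cC(H)\to\cC(H')$. Let $Z\in\cB(H,H')$ be the adjoint of the contraction $j\colon H'\to H$, so that
\[
 \form b(Zu,v)=\scalar{u}{j(v)}_H
\]
for all $u\in H$ and $v\in V$. This is the solution operator of~\cite[Proposition~4.19\,(d)]{tESV15}, and $jZ=(I+A)^{-1}$ for the operator $A$ associated with $(\form a,j)$. The hypothesis of the next lemma forces $0\le A\le\eps^2I$. It is essential that the resulting estimates involve neither $m$ nor the norm of $\form a$.

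\begin{lemma}\label{lem:form}
Let $\eps\in(0,1]$. Suppose that for every unit vector $u\in H$ there exists a $v\in(\CC u)^m$ with $j(v)=u$ and $\form a(v,v)\le\eps^2$. Then one has the following.
\begin{enumerate}[\upshape (a)]
\item $\norm{v-Zj(v)}_{H'}^2\le\form a(v,v)$ for all $v\in V$.
\item There exists a linear isometry $J\colon H\to H'$ such that $\norm{J-Z}\le\eps^2/2$ and $\norm{P_{\theta(N)}J-JP_N}\le2\eps$ for all $N\in\cC(H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Put $u=j(v)$. Then $\form b(Zu,v)=\norm{u}^2$. As $Z$ is a contraction,
\[
 \norm{v-Zu}_{H'}^2=\form a(v,v)-\norm{u}^2+\norm{Zu}_{H'}^2\le\form a(v,v).
\]

(b) For $u$ and $v$ as in the hypothesis we have $1=\form b(Zu,v)\le(1+\eps^2)^{1/2}\norm{Zu}_{H'}$. So $(1+\eps^2)^{-1/2}I\le\abs{Z}\le I$. The factor $J$ in the polar decomposition $Z=J\abs{Z}$ is therefore an isometry, and
\[
 \norm{J-Z}=\norm{I-\abs{Z}}\le1-(1+\eps^2)^{-1/2}\le\eps^2/2.
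\]
Let $N\in\cC(H)$. If $u\in N^\perp$, then $Zu\perp\theta(N)$ because $j(\theta(N))=N$. If $u\in N$ is a unit vector, then the vector $v$ from the hypothesis lies in $\theta(N)$, so $\dist(Zu,\theta(N))\le\eps$ by~(a). Hence
\[
 \norm{P_{\theta(N)}Z-ZP_N}=\norm{(I-P_{\theta(N)})ZP_N}\le\eps.
\]
Replacing $Z$ by $J$ increases the left hand side by at most $\eps^2$.
\end{proof}

We now choose the form. In the following proposition the first statement concerns all closed subspaces of $H$, whereas the second one uses only the members of $\cL$.

\begin{proposition}\label{prop:step}
Let $\cL$ be a subspace lattice on $H$. Let $x,y\in\BB_H$ with $y\perp\Sigma_\cL(x)$, and let $\eps\in(0,\frac12]$. Then there exist a Hilbert space $H'$ that contains $H$ as a proper closed subspace, a standard map $\theta\colon\cC(H)\to\cC(H')$ and a $\delta>0$ with the following properties.
\begin{enumerate}[\upshape (a)]
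\item $\norm{P_{\theta(N)}u-P_Nu}\le2\eps\norm{u}$ for all $u\in H$ and $N\in\cC(H)$.
\item If $T\in\cB(H')$ is a contraction with $\norm{(I-P_{\theta(N)})TP_{\theta(N)}}\le\delta$ for all $N\in\cL$, then
\[
 \abs{\scalar{Tx}{y}}\le3\abs{\scalar{x}{y}}^{1/2}+5\eps.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Choice of the data.} Put
\[
 \alpha=\eps/2,\qquad\eta=\eps^2/8,\qquad\rho=\abs{\scalar xy}^{1/2}+\eps\le\tfrac32.
\]
There is a positive invertible $G\in\cB(H)$ such that
\[
 \norm{Gx}\le\rho\quad\text{and}\quad\norm{G^{-1}y}\le\rho.
\]
Indeed, if $x=0$ take a large multiple of $I$. Otherwise take $G=\rho\norm{x}^{-1}P_{\CC x}+t(I-P_{\CC x})$ with $t$ large, and note that $\norm{G^{-1}y}$ tends to $\abs{\scalar xy}/\rho<\rho$ as $t\to\infty$. Put $\beta=(1+\norm{G}^2)^{1/2}$.

The set $\Gamma=\{u\in\BB_H:\abs{\scalar uy}\ge\eta\}$ is compact in $\BB_H$ and disjoint from $\Sigma_\cL(x)$. So each of its points has a compact neighbourhood $U$ in $\BB_H$ with $x\in\cL[U]$. Finitely many of these neighbourhoods, say $U_1,\ldots,U_s$, cover $\Gamma$. For each $i\in\{1,\ldots,s\}$ choose a finite set $\cF_i\subset\cL$ of subspaces disjoint from $U_i$, and vectors $x_{i,N}\in N$ for $N\in\cF_i$, such that the first of the inequalities
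\begin{equation}\label{eq:decomp}
 \beta\sum_{i=1}^s\norm[\Big]{x-\sum_{N\in\cF_i}x_{i,N}}\le\eta,
 \qquad
 2\beta\delta\sum_{i=1}^s\sum_{N\in\cF_i}\norm{x_{i,N}}\le\eta
\end{equation}
holds. Then choose $\delta>0$ such that the second one holds.

Let $N\in\cF_i$. The weakly open sets $\{u:\abs{\scalar uw}^2>\#\cF_i\}$ with $w\in N^\perp$ cover $H\setminus N$, and hence $U_i$. So there is a finite set $W_{i,N}\subset N^\perp$ such that
\begin{equation}\label{eq:W}
 \max_{w\in W_{i,N}}\abs{\scalar uw}^2>\#\cF_i\quad\text{for all }u\in U_i.
\end{equation}
Let $\Lambda$ be the finite set of all triples $(i,N,w)$ with $N\in\cF_i$ and $w\in W_{i,N}$.

\smallskip
\emph{The form.} Let $V=H\times H^{s+1}\times H^\Lambda$, and write its elements as
\[
 v=\bigl(j(v),v_0,v_1,\ldots,v_s,(v_\lambda)_{\lambda\in\Lambda}\bigr).
\]
Define continuous linear functionals on $V$ by
\[
 \ell(v)=\scalar{j(v)-v_0-v_1-\dots-v_s}{y},\qquad
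 \ell_{i,N}(v)=\scalar{v_i}{y}-\sum_{w\in W_{i,N}}\scalar{v_{(i,N,w)}}{w},
\]
where $1\le i\le s$ and $N\in\cF_i$. Let $\form a$ be the symmetric form with
\begin{align*}
 \form a(v,v)=\norm{Gv_0}^2
 &+\alpha^2\sum_{i=1}^s\norm{v_i}^2+\alpha^2\sum_{\lambda\in\Lambda}\norm{v_\lambda}^2\\
 &+\frac{\alpha^2}{\eta^2}\abs{\ell(v)}^2
 +\frac{\alpha^2}{\delta^2}\sum_{i=1}^s\sum_{N\in\cF_i}\abs{\ell_{i,N}(v)}^2.
\end{align*}
Then $\form b$ is an equivalent inner product on $V$. Define $H'$, $\theta$ and $Z$ as at the beginning of this section.

We verify the hypothesis of Lemma~\ref{lem:form}. Let $u\in H$ be a unit vector. If $u\notin\Gamma$, then $v=(u,0,\ldots,0)$ satisfies $\form a(v,v)=\alpha^2\eta^{-2}\abs{\scalar uy}^2\le\alpha^2$. If $u\in\Gamma$, fix an $i$ with $u\in U_i$. For each $N\in\cF_i$ fix a $w_N\in W_{i,N}$ at which the maximum in~\eqref{eq:W} is attained. Define $v\in V$ by
\[
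 j(v)=v_i=u\quad\text{and}\quad v_{(i,N,w_N)}=\frac{\scalar uy}{\scalar{u}{w_N}}\,u\quad\text{for }N\in\cF_i,
\]
all other coordinates being zero. Then all of the above functionals vanish at $v$, and $\sum_\lambda\norm{v_\lambda}^2\le1$ by~\eqref{eq:W}. So $\form a(v,v)\le2\alpha^2$. In both cases $\form a(v,v)\le\eps^2$ and every coordinate of $v$ is a multiple of $u$.

Let $J$ be the isometry from Lemma~\ref{lem:form}. It is not surjective, since its range is the orthogonal complement of $\ker j$. Statement~(a) holds if we identify $H$ with its image under $J$. For clarity we keep writing $J$ in the rest of the proof.

\smallskip
\emph{Proof of \textup{(b)}.} From the definition of $\form a$ and the choice of $G$ we read off that
\begin{equation}\label{eq:bounds}
 \abs{\scalar{v_0}{y}}\le\rho\norm{v}_{H'},\qquad
 \abs{\ell(v)}\le\frac\eta\alpha\norm{v}_{H'},\qquad
 \abs{\scalar{v_i}{y}}\le\frac1\alpha\norm{v}_{H'}
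\end{equation}
for all $v\in V$ and $1\le i\le s$. If $N\in\cF_i$ and $v\in\theta(N)$, then $\scalar{v_i}{y}=\ell_{i,N}(v)$ because $W_{i,N}\subset N^\perp$. In this case $\abs{\scalar{v_i}{y}}\le\delta\alpha^{-1}\norm{v}_{H'}$. By orthogonal decomposition in $H'$ it follows that
\begin{equation}\label{eq:stiff}
 \abs{\scalar{v_i}{y}}\le\frac1\alpha\Bigl(\delta\norm{v}_{H'}+\norm{(I-P_{\theta(N)})v}_{H'}\Bigr)
\end{equation}
for all $v\in V$ and $N\in\cF_i$.

Define $D\colon H\to H'$ by $Du=(u,u,0,\ldots,0)$. Then $DN\subset\theta(N)$ for all $N\in\cC(H)$, and $\form a(Du,Du)=\norm{Gu}^2$. Together with Lemma~\ref{lem:form}\,(a) this gives
\begin{equation}\label{eq:D}
 \norm{D}\le\beta,\qquad\norm{Dx}_{H'}\le(1+\rho^2)^{1/2}\le2,\qquad\norm{Dx-Zx}_{H'}\le\rho.
\end{equation}
Let $T$ be as in~(b). For $1\le i\le s$ consider the linear functional $f_i(u)=\scalar{(TDu)_i}{y}$ on $H$. By~\eqref{eq:bounds} it has norm at most $\beta/\alpha$. By~\eqref{eq:stiff} and the assumption on $T$, its restriction to any $N\in\cF_i$ has norm at most $2\beta\delta/\alpha$. So~\eqref{eq:decomp} implies $\sum_i\abs{f_i(x)}\le2\eta/\alpha$.

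Put $v=TDx$. Then $\norm{v}_{H'}\le2$, and by~\eqref{eq:bounds} we obtain
\begin{align*}
 \abs{\scalar{TDx}{Zy}_{H'}}=\abs{\scalar{j(v)}{y}_H}
 &\le\abs{\scalar{v_0}{y}}+\abs{\ell(v)}+\sum_{i=1}^s\abs{f_i(x)}\\
 &\le2\rho+\frac{4\eta}{\alpha}=2\rho+\eps.
\end{align*}
Hence $\abs{\scalar{TZx}{Zy}_{H'}}\le3\rho+\eps$ by~\eqref{eq:D}. Finally, $\norm{J-Z}\le\eps^2/2$ yields
\[
 \abs{\scalar{TJx}{Jy}_{H'}}\le3\rho+\eps+\eps^2\le3\abs{\scalar xy}^{1/2}+5\eps.\qedhere
\]
\end{proof}

\section{The class of lattices with only reflexive realisations}\label{sec:main}

We can now remove the finite-dimensionality from Theorem~\ref{thm:findim}.

\begin{theorem}\label{thm:main}
Let $\cL$ be a subspace lattice on a Hilbert space $H$. Let $K$ be a Hilbert space of dimension $\max(\dim H,\aleph_0)$. Then the following are equivalent.
\begin{enumerate}[\upshape (i)]
\item $\cL$ is completely distributive.
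\item Every realisation of $\cL$ is reflexive.
\item $\Psi(\cL)$ is reflexive for every closed embedding $\Psi\colon\cC(H)\to\cC(K)$.
\end{enumerate}
\end{theorem}

The proof rests on the next proposition, which we obtain by iterating Proposition~\ref{prop:step}. The subspaces $X$ and $Y$ in it need not belong to $\cL$.

\begin{proposition}\label{prop:rigid}
Let $\cL$ be a subspace lattice on $H$. Let $X,Y\in\cC(H)$ be such that $X$ and $Y^\perp$ are separable and $\Sigma_\cL(x)\subset Y$ for all $x\in X$. Then there exist a Hilbert space $K$ of dimension $\max(\dim H,\aleph_0)$ and a closed embedding $\Psi\colon\cC(H)\to\cC(K)$ such that
\begin{enumerate}[\upshape (a)]
\item no subspace in the range of $\Psi$ is one-dimensional, and
\item $T\xi\in\CC\xi+\Psi(Y)$ for all $T\in\Alg\Psi(\cL)$ and $\xi\in\Psi(X)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix a sequence $((k_n,l_n))_{n\in\NN_0}$ in $\NN_0\times\NN$ that takes every value infinitely often and satisfies $k_n\le n$. We construct by induction Hilbert spaces $K_0\subset K_1\subset\ldots$, standard maps $\psi_n\colon\cC(H)\to\cC(K_n)$ and numbers $\delta_n,\eps_n>0$. Start with $K_0=H^2$, $\psi_0(N)=N^2$ and $\delta_0=1$.

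Suppose $K_n$, $\psi_n$ and $\delta_n$ are given, and let $\kappa_n$ be a constant for $\psi_n$. Choose $\eps_n>0$ such that
\begin{equation}\label{eq:eps}
 8\eps_n\le\delta_n,\qquad\kappa_n\eps_n\le2^{-n},\qquad\text{and}\qquad\eps_n\le\tfrac12\eps_{n-1}\text{ if }n\ge1.
\end{equation}
In particular $\eps_n\le\frac18$. The subspaces $X_n=\psi_n(X)$ and $Y_n'=K_n\ominus\psi_n(Y)=\psi_n^\perp(Y^\perp)$ are separable. Let $\Omega_n$ be the product of their closed unit balls, and fix a norm dense sequence $((x_{n,l},y_{n,l}))_{l\in\NN}$ in $\Omega_n$. Put
\[
 x_n=P_{X_n}x_{k_n,l_n}\quad\text{and}\quad y_n=P_{Y_n'}y_{k_n,l_n}.
\]
Then $y_n\perp\Sigma_{\psi_n(\cL)}(x_n)$ by Lemma~\ref{lem:shadow}\,(b). Apply Proposition~\ref{prop:step} to the lattice $\psi_n(\cL)$ on $K_n$, the vectors $x_n,y_n$ and the number $\eps_n$. Denote the resulting space, map and number by $K_{n+1}$, $\theta_n$ and $\delta_{n+1}$, and put $\psi_{n+1}=\theta_n\circ\psi_n$. This completes the induction.

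Let $K$ be the completion of $\bigcup_nK_n$. The spaces $K_n$ increase strictly and are isomorphic to finite powers of $H$, so $K$ has the stated dimension. By~\eqref{eq:eps} we have $\sum_{k\ge n}2\eps_k\le4\eps_n$. Hence Proposition~\ref{prop:step}\,(a) shows that Proposition~\ref{prop:limit} applies with $t_n=4\eps_n$. Let $\Psi$ be the resulting closed embedding, and write $Q(N)=P_{\Psi(N)}$.

(a) Since $t_0\le\frac12$, the projection $Q(N)$ is injective on $\psi_0(N)=N^2$ by~\eqref{eq:close}. So $\dim\Psi(N)\ge2$ unless $N=\{0\}$.

(b) Let $T\in\Alg\Psi(\cL)$. We may assume that $\norm{T}\le1$. Let $N\in\cL$, and let $v\in\psi_n(N)$ and $w\in K_n\ominus\psi_n(N)$ have norm at most $1$. Since $TQ(N)v\in\Psi(N)$, it follows from~\eqref{eq:close} that
\[
 \abs{\scalar{Tv}{w}}\le\abs{\scalar{T(I-Q(N))v}{w}}+\abs{\scalar{TQ(N)v}{Q(N)w}}\le2t_n\le\delta_n.
\]
This holds for every $n$. So the compression of $T$ to $K_{n+1}$ satisfies the hypothesis of Proposition~\ref{prop:step}\,(b), and therefore
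\[
 \abs{\scalar{Tx_n}{y_n}}\le3\abs{\scalar{x_n}{y_n}}^{1/2}+5\eps_n.
\]
Put $P=Q(X)$ and $P'=I-Q(Y)$. Then $P_{X_n}\to P$ and $P_{Y_n'}\to P'$ strongly on $K$. Fix $(k,l)$ and let $n\to\infty$ through the indices with $(k_n,l_n)=(k,l)$. We obtain
\[
 \abs{\scalar{TPx}{P'y}}\le3\abs{\scalar{Px}{P'y}}^{1/2}
\]
for $(x,y)=(x_{k,l},y_{k,l})$, and by density for all $(x,y)\in\Omega_k$.

Now let $\xi\in\Psi(X)$ and $\zeta\in\Psi(Y)^\perp$ have norm at most $1$. Choosing $(x,y)=(P_{X_k}\xi,P_{Y_k'}\zeta)$ and letting $k\to\infty$ gives
\[
 \abs{\scalar{T\xi}{\zeta}}\le3\abs{\scalar{\xi}{\zeta}}^{1/2}.
\]
In particular, $T\xi$ is orthogonal to $(\CC\xi+\Psi(Y))^\perp$. As $\CC\xi+\Psi(Y)$ is closed, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
`(i)$\Rightarrow$(ii)': This follows from Theorem~\ref{thm:longstaff}.

`(ii)$\Rightarrow$(iii)': The set $\Psi(\cL)$ is a realisation of $\cL$.

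`(iii)$\Rightarrow$(i)': We first show that $x\in\clspan\Sigma_\cL(x)$ for all $x\in H$. Suppose this fails for some $x$. Then there is a $y\perp\Sigma_\cL(x)$ with $\scalar xy\ne0$. Apply Proposition~\ref{prop:rigid} with $X=\CC x$ and $Y=\{y\}^\perp$. Up to a unitary operator, the space that it provides is the given space $K$. Since $X\cap Y=\{0\}$, we have $\Psi(X)\cap\Psi(Y)=\{0\}$.

Choose a nonzero $\xi\in\Psi(X)$ and let $E$ be the closure of $\{T\xi:T\in\Alg\Psi(\cL)\}$. Then $E\in\Lat\Alg\Psi(\cL)$. So by~(iii) there is an $N\in\cL$ with $E=\Psi(N)$. On the other hand, $\xi\in E\subset\CC\xi+\Psi(Y)$ by Proposition~\ref{prop:rigid}\,(b). Therefore
\[
 \Psi(N\cap X)=E\cap\Psi(X)=\CC\xi,
\]
which contradicts Proposition~\ref{prop:rigid}\,(a).

Next, if $\Psi$ is a closed embedding, then so is $\Psi^\perp$, and $\Psi(\cL^\perp)=(\Psi^\perp(\cL))^\perp$. Hence $\cL^\perp$ satisfies~(iii) as well. By the first part, $x\in\clspan\Sigma_{\cL^\perp}(x)$ for all $x\in H$. Now~(i) follows from Proposition~\ref{prop:criterion}.
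\end{proof}

\begin{remark}
1. The proof shows that the condition in Proposition~\ref{prop:criterion} is also necessary for complete distributivity.

2. If $H$ is infinite-dimensional, one may take $K=H$. So the non-reflexive realisation can be found on the original space. The corresponding statement in finite dimensions is due to Longstaff~\cite{Lon88b}.

3. A finite lattice is completely distributive as soon as it is distributive. Thus a finite subspace lattice has only reflexive realisations if and only if it is distributive.

4. Reflexive lattices are closed in $\cC(H)$. Hence every reflexive lattice that is not completely distributive is mapped onto a strongly closed non-reflexive lattice by a lattice isomorphism that is also a homeomorphism. The order and the topology together therefore still do not determine reflexivity. By Arveson's theorem~\cite{Arv74} this applies to every lattice of commuting projections on a separable space that is complete but not completely distributive.
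\end{remark}

\section{The complemented case}\label{sec:complemented}

Halmos' ninth problem in~\cite{Hal70} asked whether every complete Boolean algebra of subspaces is reflexive, and Conway's example~\cite{Con73} shows that the answer is negative. Proposition~\ref{prop:rigid} gives much more: there need not be any non-scalar operator that leaves the Boolean algebra invariant.

A subspace lattice $\cL$ on $H$ is \textbf{complemented} if for every $N\in\cL$ there is an $N'\in\cL$ with $N\cap N'=\{0\}$ and $N\vee N'=H$. An \textbf{atom} of $\cL$ is a minimal nonzero element.

\begin{theorem}\label{thm:transitive}
Let $\cL$ be a complemented subspace lattice without atoms on a separable Hilbert space $H$. Then there exists a closed embedding $\Psi\colon\cC(H)\to\cC(H)$ such that $\Psi(\cL)$ is transitive.
\end{theorem}
\begin{proof}
Since $\cL$ has no atoms, $H$ is infinite-dimensional. Let $x\in H$ and $u\in\BB_H\setminus\{0\}$. Let $M$ be the smallest element of $\cL$ that contains $u$. As $M$ is not an atom, there is an $N\in\cL$ with $\{0\}\ne N\subsetneq M$. Let $N'\in\cL$ be a complement of $N$. Then $u\notin N$ by the minimality of $M$. Also $u\notin N'$, since otherwise $N\subset M\subset N'$. But $x\in N\vee N'$, so $u\notin\Sigma_\cL(x)$ by Lemma~\ref{lem:shadow}\,(a).

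Thus Proposition~\ref{prop:rigid} applies with $X=H$ and $Y=\{0\}$, and we may identify $K$ with $H$. If $T\in\Alg\Psi(\cL)$, then $T\xi\in\CC\xi$ for every vector $\xi$. Hence $T$ is a multiple of the identity.
\end{proof}

\begin{example}
Let $H=L^2(0,1)$ and let $\cL$ consist of the spaces $L^2(E)$ with $E\subset(0,1)$ measurable. This is a strongly closed complete Boolean algebra without atoms. By Theorem~\ref{thm:transitive} it is isomorphic and homeomorphic to a strongly closed complete Boolean algebra of subspaces of $H$ that is transitive. In the same way, the projection lattice of any von Neumann algebra on a separable space that has no minimal projections admits a strongly closed transitive realisation.
\end{example}

By the description of rank-one operators in Section~\ref{sec:criterion}, the existence of such an operator in $\Alg\cL$ depends only on the order of $\cL$. If $\cL$ has more than two elements, it therefore rules out a transitive realisation. We do not know whether this is the only obstruction for subspace lattices on a separable space.

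\end{document}
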